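\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Dimensional Reduction for Directed Branched Polymers by Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imbrie proved that the generating function of directed branched polymers in $D+1$ dimensions equals, up to sign, the density of a $D$-dimensional repulsive gas at negative activity. We give a short combinatorial proof. Each bond of a Mayer graph is written as an integral over a length, and the graphs are sorted by their shortest-path trees. These trees are the polymers, and distance from the root is the extra dimension. The proof covers soft, hard-core and lattice models, at every activity for which the polymer series converges absolutely.
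\vspace{7mm}
\end{abstract}

\noindent
A dimensional reduction formula expresses a quantity in one model through a second model that lives in fewer dimensions. For isotropic branched polymers, a drop of two dimensions was predicted by Parisi and Sourlas \cite{PS81} and established by Brydges and Imbrie \cite{BI03}. Imbrie \cite{I04} then found a directed counterpart, with a drop of one dimension. In this letter we show that the directed formula is a regrouping of the Mayer series of the gas.

A directed branched polymer (DBP) is a rooted tree of mutually repelling monomers in space-time, in which time increases along every path leaving the root. The formula in question is
\begin{equation}\label{main}
\rho_{\mathrm{HC}}(z)=-Z_{\mathrm{DBP}}(-z),
\end{equation}
where $Z_{\mathrm{DBP}}$ is the polymer generating function and $\rho_{\mathrm{HC}}$ is the density of a gas whose particles repel like monomers at equal times. It transfers the singularity of the gas at negative activity to the polymers; the consequences for critical exponents are drawn in \cite{I04}. Our proof rests on one observation. If the edges of a connected graph have lengths, then an edge leaves the shortest-path tree undisturbed exactly when it is longer than the difference between the distances of its endpoints from the root. Summing over the presence or absence of such an edge produces the repulsion between two monomers.

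The proof in \cite{I04} establishes a forest-root interpolation formula by induction, applies it with cutoff functions in time, and then removes the cutoffs so that the trees of the forest decouple and all but one cancel against the partition function. Helmuth \cite{H16} remarks that another proof can be obtained by adapting his treatment of the isotropic case, which uses the Mayer series and the invariance lemmas of \cite{KW09,MP13}. We need no interpolation formula, cutoff or invariance lemma. On the lattice, related correspondences for directed animals go back to Dhar \cite{D83} and to Viennot's heaps of pieces \cite{V86}.

The idea of sorting Mayer graphs by a spanning tree is due to Penrose \cite{P67} (see \cite{FP07} for an account). His tree is the shortest-path tree when all edges have length one. Abdesselam and Rivasseau use the same layering by graph distance to prove their rooted forest formula \cite[Theorem II.2]{AR95}, whose Taylor version is connected with the lattice DBP models in \cite{I04}. These two arguments are the closest to ours. Minimum spanning trees have been used in a similar way, with edges ranked at random \cite{RW14} or by energy \cite{PY17}, and the criterion for a shortest-path tree is a textbook fact \cite[Chapter 5]{AMO93}, which we reprove. What we add is to give each Mayer bond a variable length, distributed according to the linking weight, and to recognize the resulting shortest-path trees as Imbrie's polymers.

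We take the models of \cite{I04}. Space is $S=\R^D$ with Lebesgue measure or $S=\Z^D$ with counting measure. A model is given by a linking weight $V(t,x)\ge0$, integrable on $\R_+\times S$, and a repulsive weight $U(t,x)\ge0$. Both are even in $x$. They satisfy $V=\partial_tU$ and $U\to1$ as $t\to\infty$, that is,
\begin{equation}\label{UV}
U(t,x)-1=-\int_t^\infty V(\ell,x)\,d\ell .
\end{equation}
Given $x_1,\dots,x_N\in S$, write $U_{ij}(t)=U(t,x_i-x_j)$ and $V_{ij}(t)=V(t,x_i-x_j)$, where $ij$ is an unordered pair. Graphs on $\{1,\dots,N\}$ are identified with their sets of edges.

A polymer consists of the positions $x_1,\dots,x_N$, a tree $T$ on $\{1,\dots,N\}$ rooted at $1$, and a time increment $\ell_{ij}>0$ for each link $ij\in T$. The time $t_j$ of monomer $j$ is the sum of the increments along the path in $T$ from $1$ to $j$, and $t_{ij}=|t_i-t_j|$. The total weight of the polymers with given positions is
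\begin{equation}\label{w}
w_N(x_1,\dots,x_N)=\sum_T\int_{\R_+^T}\prod_{ij\in T}\bigl[V_{ij}(\ell_{ij})\,d\ell_{ij}\bigr]\prod_{ij\notin T}U_{ij}(t_{ij}),
\end{equation}
with $w_1=1$, and the generating function is
\begin{equation}\label{ZDBP}
Z_{\mathrm{DBP}}(z)=\sum_{N=1}^\infty d_Nz^N,\qquad
d_N=\frac1{(N-1)!}\int_{S^{N-1}}w_N(0,x_2,\dots,x_N)\,dx_2\cdots dx_N .
\end{equation}
(In \cite{I04} the spatial variables are the displacements along the links of $T$. The change to $x_2,\dots,x_N$ preserves the measure.)

The gas in a bounded region $\Lambda\subset S$ has partition function
\begin{equation}\label{ZHC}
Z_\Lambda(z)=\sum_{N=0}^\infty\frac{z^N}{N!}\int_{\Lambda^N}\prod_{i<j}U_{ij}(0)\,dx_1\cdots dx_N ,
\end{equation}
and its pressure and density are
\begin{equation}\label{rho}
p(z)=\lim_{\Lambda\nearrow S}\frac1{|\Lambda|}\log Z_\Lambda(z),\qquad \rho_{\mathrm{HC}}(z)=z\,p'(z).
\end{equation}
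The limit is taken along growing cubes, or any sequence such that $|\Lambda\setminus(\Lambda-x)|/|\Lambda|\to0$ for each $x\in S$. The logarithm is continued from $\log Z_\Lambda(0)=0$. On the boundary of the disc of convergence, $p'$ is the derivative from within the disc.

\begin{theorem}[Imbrie \cite{I04}]\label{thm}
Let $z\in\mathbb{C}$ be such that the series \eqref{ZDBP} converges absolutely. Then $\rho_{\mathrm{HC}}(z)$ exists and equals $-Z_{\mathrm{DBP}}(-z)$.
\end{theorem}

The theorem also applies to the hard-core examples of \cite{I04}, in which $V$ is a delta function in $t$. With $\vartheta$ the step function, these include $U=\vartheta(t+|x|-1)$ and $U=\vartheta(t^2+|x|^2-1)$ in the continuum. On the lattice they include $U=1-I(x)\vartheta(1-t)$, where $I$ is the indicator of a finite symmetric set of neighbors. In such models a monomer can touch $n>1$ earlier monomers at once, and each of its $n$ possible links is then given weight $1/n$. For instance, $S=\Z$ and $I(x)=\mathbf 1\{|x|\le1\}$ give $p(z)=\log\bigl(\frac12+\frac12\sqrt{1+4z}\bigr)$, and hence $Z_{\mathrm{DBP}}(z)=z+3z^2+10z^3+35z^4+\cdots$. We first prove the theorem when $V$ is a function. Delta functions will require only a rule for breaking ties.

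The heart of the proof is an identity at fixed positions $x_1,\dots,x_N$:
\begin{equation}\label{key}
\phi_N:=\sum_{G\ \mathrm{connected}}\ \prod_{ij\in G}\bigl[U_{ij}(0)-1\bigr]=(-1)^{N-1}w_N ,
\end{equation}
where $G$ runs over the connected graphs on $\{1,\dots,N\}$. By \eqref{UV}, each factor $U_{ij}(0)-1$ is the integral of $-V_{ij}(\ell_{ij})$ over $\ell_{ij}>0$. We regard $\ell_{ij}$ as the length of the edge $ij$.

For $N=2$ this already gives \eqref{key}. For $N=3$ the connected graphs are three trees and a triangle. Up to a null set, the lengths of the triangle fall into three regions,
\[
\ell_{23}>|\ell_{12}-\ell_{13}|,\qquad \ell_{13}>\ell_{12}+\ell_{23},\qquad \ell_{12}>\ell_{13}+\ell_{23},
\]
according to which edge is unused by the shortest paths from $1$. In the first region the integral over $\ell_{23}$ is $U_{23}(t_{23})-1$, with $t_{23}=|\ell_{12}-\ell_{13}|$. Adding the graph $\{12,13\}$ cancels the $-1$ and leaves the term $T=\{12,13\}$ of \eqref{w}. The other two regions give the other two trees.

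For general $N$, fix a connected graph $G$ with positive edge lengths, and let $\tau_j$ be the length of a shortest path in $G$ from $1$ to $j$. Call a neighbor $i$ of $j$ a \emph{predecessor} of $j$ if $\tau_j=\tau_i+\ell_{ij}$. Every $j\ne1$ has a predecessor. Discard the lengths for which two different sets of edges have the same total length; these lie in finitely many hyperplanes, a null set. Shortest paths are then unique, and so are predecessors. Since $\tau$ strictly decreases from a vertex to its predecessor, joining each $j\neq1$ to its predecessor gives a spanning tree of $G$, the \emph{shortest-path tree}.

Let $T$ be any spanning tree of $G$, and compute the times $t_j$ along $T$ as in \eqref{w}. We claim that
\begin{equation}\label{crit}
T\text{ is the shortest-path tree}\quad\Longleftrightarrow\quad \ell_{ij}>t_{ij}\ \text{ for all } ij\in G\setminus T .
\end{equation}
If $T$ is the shortest-path tree, then $t=\tau$, so $\ell_{ij}\ge t_{ij}$ by the triangle inequality. Equality for an edge outside $T$ would give its later endpoint a second predecessor. Conversely, suppose that the inequalities hold. Then every edge of $G$ satisfies $\ell_{ij}\ge|t_i-t_j|$, so every path from $1$ to $j$ has length at least $t_j$. The path in $T$ has exactly this length. Thus $t=\tau$, and the parent of $j$ in $T$ is its predecessor. This proves \eqref{crit}.

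Exactly one spanning tree of $G$ therefore satisfies the inequalities in \eqref{crit}. Consequently
\begin{align}
\phi_N&=\sum_{G\ \mathrm{connected}}\int_{\R_+^G}\prod_{ij\in G}\bigl[-V_{ij}(\ell_{ij})\,d\ell_{ij}\bigr]\sum_{T\subset G}\ \prod_{ij\in G\setminus T}\mathbf 1\{\ell_{ij}>t_{ij}\}\nonumber\\
&=\sum_T\int_{\R_+^T}\prod_{ij\in T}\bigl[-V_{ij}(\ell_{ij})\,d\ell_{ij}\bigr]\sum_{G\supset T}\ \prod_{ij\in G\setminus T}\bigl[U_{ij}(t_{ij})-1\bigr].\label{resum}
\end{align}
In the second line we integrated over the lengths outside $T$ by \eqref{UV}, using that the times depend only on the lengths in $T$. Every graph containing $T$ is connected, so $G\setminus T$ runs over all sets of pairs outside $T$, and the last sum equals $\prod_{ij\notin T}U_{ij}(t_{ij})$. As $T$ has $N-1$ links, \eqref{key} follows.

Theorem \ref{thm} now follows from Mayer's classical expansion \cite{MM40}, whose derivation we recall. Put $c_N=\int_{\Lambda^N}\phi_N$. Write each factor in \eqref{ZHC} as $1+[U_{ij}(0)-1]$, expand into graphs, and split each graph into its connected components. For $N\ge1$ this gives
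\[
\frac1{N!}\int_{\Lambda^N}\prod_{i<j}U_{ij}(0)=\sum_{k\ge1}\frac1{k!}\sum_{\substack{n_1+\dots+n_k=N\\ n_1,\dots,n_k\ge1}}\frac{c_{n_1}}{n_1!}\cdots\frac{c_{n_k}}{n_k!}.
\]
Hence $Z_\Lambda(\zeta)=\exp\sum_{N\ge1}c_N\zeta^N/N!$ whenever the series in the exponent converges absolutely. By \eqref{key} and translation invariance,
\[
\frac{c_N}{|\Lambda|\,(N-1)!}=(-1)^{N-1}d_{N,\Lambda},
\]
where $d_{N,\Lambda}$ is defined like $d_N$, but with the extra factor
\[
\frac{|\Lambda\cap(\Lambda-x_2)\cap\dots\cap(\Lambda-x_N)|}{|\Lambda|}
\]
under the integral. This factor lies in $[0,1]$ and tends to $1$. So $|d_{N,\Lambda}|\le d_N$, and $d_{N,\Lambda}\to d_N$ by dominated convergence. Now suppose $\sum_Nd_N|z|^N<\infty$. For all $|\zeta|\le|z|$ the series in the exponent converges absolutely, so $Z_\Lambda(\zeta)\neq0$, and by dominated convergence again,
\begin{equation}\label{press}
\frac1{|\Lambda|}\log Z_\Lambda(\zeta)=-\sum_{N=1}^\infty\frac{d_{N,\Lambda}}N(-\zeta)^N\ \longrightarrow\ -\sum_{N=1}^\infty\frac{d_N}N(-\zeta)^N=p(\zeta).
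\end{equation}
The differentiated series converges uniformly on the closed disc $|\zeta|\le|z|$. We may thus apply $\zeta\,d/d\zeta$ term by term, and at $\zeta=z$ we obtain \eqref{main}. This proves Theorem \ref{thm}.\hfill$\square$

\medskip
Positivity of the weights was used only for domination. The same proof works for weights of either sign, provided that \eqref{ZDBP} converges absolutely with $|U|$ and $|V|$ in place of $U$ and $V$.

We turn to the hard-core and lattice examples. More generally, let $V(d\ell,x)$ be any measure on $(0,\infty)$ of mass at most one, even and measurable in $x$, whose mass is integrable over $x$. Set $U(t,x)=1-V((t,\infty),x)$. The weight \eqref{w} now needs a value for $U$ at its jumps. Give each monomer $j\ne1$ a variable $s_j$, integrated over $[0,1]$. For $ij\notin T$ with $t_i<t_j$, read the factor $U_{ij}(t_{ij})$ as
\begin{equation}\label{jump}
(1-s_j)\,U_{ij}(t_{ij}-)+s_j\,U_{ij}(t_{ij}).
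\end{equation}
Pairs at equal times keep the factor $U_{ij}(0)$. A hard monomer that touches $n$ earlier ones then receives the factor $\int_0^1s^{n-1}ds=1/n$, which is the prescription of \cite{I04}.

To prove \eqref{key} in this setting, give each edge of $G$ a mark $s_{ij}$, integrated over $[0,1]$, in addition to its length. No lengths are discarded, but the marks are almost surely distinct. A vertex $j\ne1$ may have several predecessors, and we join it to the one whose edge has the smallest mark. For a spanning tree $T$, let $s_j$ be the mark of the link from $j$ to its parent. As in the proof of \eqref{crit}, we have $t=\tau$ exactly when $\ell_{ij}\ge t_{ij}$ on $G\setminus T$, and the edges with equality then supply the additional predecessors. So $T$ is the selected tree if and only if each $ij\in G\setminus T$, labeled so that $t_i\le t_j$, satisfies
\[
\ell_{ij}>t_{ij},\qquad\text{or}\qquad \ell_{ij}=t_{ij}\ \text{ and }\ s_{ij}>s_j .
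\]
If $t_i=t_j$ this is no restriction, and the edge integrates to $U_{ij}(0)-1$. Otherwise the integral of $-V_{ij}(d\ell_{ij})\,ds_{ij}$ over this set is
\[
U_{ij}(t_{ij})-1-(1-s_j)\bigl[U_{ij}(t_{ij})-U_{ij}(t_{ij}-)\bigr],
\]
which is \eqref{jump} minus $1$. The resummation \eqref{resum} and the rest of the proof are unchanged. By \eqref{key}, $d_N$ depends only on $U(0,\cdot)$, so any smoothing of the jumps that preserves $U(0,\cdot)$ gives the same $d_N$ as the rule \eqref{jump}.

Because \eqref{key} holds before the positions are integrated, it also gives the reduction of correlation functions found in \cite{I04}. As power series in $z$, the truncated $n$-point function of the gas is $\sum_{N\ge n}\frac{z^N}{(N-n)!}\int\phi_N\,dx_{n+1}\cdots dx_N$, and this equals
\[
-\sum_{N\ge n}\frac{(-z)^N}{(N-n)!}\int_{S^{N-n}}w_N(x_1,\dots,x_N)\,dx_{n+1}\cdots dx_N .
\]
Up to sign, this counts polymers at activity $-z$ that are rooted at $x_1$ and have marked monomers at $x_2,\dots,x_n$, with their times integrated out.

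To summarize, a directed branched polymer is the shortest-path tree of a Mayer graph. Its time coordinate is distance from the root, its repulsion is the sum over the edges that provide no shortcut, and the change of sign in the activity comes from its $N-1$ links.

\end{document}
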